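\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\newtheorem{assum}{Assumption}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TE}{\mathcal{E}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\par\smallskip$\bullet$ \textit{#1}}
\allowdisplaybreaks

\begin{document}
\title[Sharp zero-inertia limit for PSO]{From Particle Swarm Optimization to Consensus-Based Optimization: sharp rates, uniformly in time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The stochastic model of particle swarm optimization (PSO) due to Grassi and Pareschi reduces to consensus-based optimization (CBO) when the inertia $m$ tends to zero. Cipriani, Huang and Qiu proved this for the mean-field dynamics on bounded time intervals, with mean-square errors $O(\sqrt m)$ in path space and $O(m)$ at fixed times. We determine the sharp rates under weaker assumptions. The mean-square error in path space is asymptotic to an explicit multiple of $m\log(1/m)$. At positive times the $2$-Wasserstein distance between the laws is $O(m)$ rather than $O(\sqrt m)$. If the weight function is Lipschitz and the consensus point of CBO converges, both results hold on the whole half-line for all drift and noise parameters with $2\lambda>\sigma^2$, and the limit points of the two methods differ by $O(m)$. The threshold $2\lambda>\sigma^2$ is sharp for the mean-square error.
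\end{abstract}
\maketitle

\section{Introduction}
Many derivative-free methods for minimizing a nonconvex function $\TE:\RR^d\to\RR$ let a swarm of agents explore at random while drifting towards the best positions found. A widely used one is Particle Swarm Optimization (PSO) \cite{KE}. In the continuous-time formulation of Grassi and Pareschi \cite{GP}, without memory, the positions and velocities of $N$ particles obey
\[
dX^i_t=V^i_t\,dt,\qquad m\,dV^i_t=-\gamma V^i_t\,dt+\lambda(X^\alpha(\rho^N_t)-X^i_t)\,dt+\sigma D(X^\alpha(\rho^N_t)-X^i_t)\,dB^i_t .
\]
Here $m$ is the inertia, $\gamma=1-m$ the friction, $\lambda,\sigma>0$, and $D(x)=\mathrm{diag}(x_1,\dots,x_d)$. The $B^i$ are independent Brownian motions and $\rho_t^N$ is the empirical measure of the positions. The particles interact through the consensus point
\[
X^\alpha(\rho)=\frac{\int x\,\omega(x)\,\rho(dx)}{\int\omega(x)\,\rho(dx)},\qquad \omega=e^{-\alpha\TE},
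\]
which for large $\alpha>0$ is a regularized version of the best position in the swarm. Setting $m=0$ formally gives Consensus-Based Optimization (CBO) \cite{PTTM,CCTT} with the componentwise noise of \cite{CJLZ}.

For $N\to\infty$ (see \cite{H,GHV}) the two methods are described by the McKean equations
\begin{align}
&dX^m_t=V^m_t\,dt,\qquad m\,dV^m_t=-\gamma V_t^m\,dt+\lambda(c^m_t-X^m_t)\,dt+\sigma D(c^m_t-X^m_t)\,dB_t,\label{PSO}\\
&dX_t=\lambda(c_t-X_t)\,dt+\sigma D(c_t-X_t)\,dB_t,\label{CBO}
\end{align}
where $c^m_t=X^\alpha(\rho^m_t)$, $c_t=X^\alpha(\rho_t)$, and $\rho^m_t,\rho_t$ are the laws of $X^m_t,X_t$. The initial data are $(X_0,V_0)$ and $X_0$. For bounded costs and data with four moments, Cipriani, Huang and Qiu \cite{CHQ} proved
\begin{equation}\label{old}
\EE\Big[\sup_{t\le T}|X^m_t-X_t|^2\Big]\le C_T\sqrt m,\qquad \sup_{t\le T}\EE\big[|X^m_t-X_t|^2\big]\le C_T\,m,
\end{equation}
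and hence $W_2(\rho^m_t,\rho_t)\le C_T\sqrt m$. Later work on this model treats convergence to minimizers \cite{HQR}, the coupling of drift and noise parameters \cite{HKT}, and uniform-in-time propagation of chaos at fixed inertia \cite{HHK}. To our knowledge, \eqref{old} has remained the best result on its zero-inertia limit.

In this paper we prove that
\begin{gather}
\lim_{m\to0}\frac{\EE\big[\sup_{t\le T}|X^m_t-X_t|^2\big]}{m\log(1/m)}=\sigma^2\,\EE\Big[\sup_{t\le T}|X_t-c_t|_{\max}^2\Big],\label{new1}\\
W_2(\rho^m_t,\rho_t)+|c_t^m-c_t|\le C\,m\Big(1+\frac1{\sqrt{t+m}}\Big),\qquad t\le T,\label{new2}
\end{gather}
where $|y|_{\max}=\max_i|y_i|$. Both terms in \eqref{new2} are needed, and the second is entirely due to a time lag of at most about $3m/2$. Unbounded costs are allowed, and two moments suffice when $\omega$ is Lipschitz. In that case \eqref{new1} and \eqref{new2} also hold with $T=\infty$, as soon as $2\lambda>\sigma^2$ and $c_t$ converges as $t\to\infty$. For $2\lambda\le\sigma^2$ and non-deterministic $X_0$, the mean-square error is unbounded in time.

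The problem is an instance of the overdamped, or Smoluchowski--Kramers, limit. For Langevin equations with regular coefficients, pathwise rates with an arbitrarily small loss in the exponent are proved in \cite{BW}, weak error estimates are studied in \cite{B} (see \cite{BL} for SPDEs), and uniform-in-time results are given in \cite{XZ}. For other mean-field models, errors of order $\sqrt m$ in Wasserstein or total variation distance appear in \cite{CT,SLD}. These results do not give \eqref{new2}. Here the noise vanishes whenever a coordinate of the particle meets that of the consensus point, the path of this point is a priori only $\frac12$-H\"older, and the cost need not be differentiable. Moreover every Dirac mass is stationary, so there is no contraction to a unique equilibrium. For long times we use the observation of \cite{GHKV,HHK} that the decay of centered moments makes the interaction integrable in time.

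Section 2 proves \eqref{new1}. Section 3 proves \eqref{new2} by means of Malliavin calculus. Section 4 extends both to the infinite horizon. Section 5 shows that the threshold and the rates cannot be improved.

\section{Zero-inertia limit in path space}
We always take $0<m\le\frac14$. Constants $C$ may change between occurrences and never depend on $m$. In Sections 2 and 3 they may depend on a fixed horizon $T<\infty$. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, $\xi^\circ=\xi-\EE\xi$, and $x^\star=\sup_{t\le T}|x_t|$. The $\frac12$-H\"older seminorm of $g$ on an interval $I$ is $[g]_I$. Applied to random variables, $W_2$ and $X^\alpha$ refer to their laws.

\begin{assum}\label{A1}
There are $L>0$ and $\ell\ge0$ such that, with $q=2+2\ell$:
\begin{itemize}
\item[(1)] $|\omega(x)-\omega(y)|\le L(1+|x|+|y|)^\ell|x-y|$ for all $x,y$;
\item[(2)] $\TE$ is bounded, or $L^{-1}|x|^\nu-L\le\TE(x)\le L(1+|x|^\nu)$ for some $\nu>0$ and all $x$;
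\item[(3)] $(X_0,V_0)\in L^q$ is independent of $B$.
\end{itemize}
\end{assum}
The setting of \cite{CHQ} is covered by $\ell=1$. Bounded Lipschitz costs, such as the Ackley function, are covered by $\ell=0$, and so is the Rastrigin function.

We first record a variant of the stability estimates of \cite{CCTT,GHV,GHKV}. Put $b(\xi)=X^\alpha(\xi)-\EE\xi$.

\begin{lem}\label{stab}
We have $|X^\alpha(\xi)|\le C(1+\|\xi\|_1)$. If $\|\xi\|_q,\|\zeta\|_q\le R$, then
\[
|b(\xi)-b(\zeta)|\le C_R\big(\|\xi^\circ\|_q+\|\zeta^\circ\|_q\big)W_2(\xi,\zeta).
\]
In particular, $|b(\xi)|\le C_R\|\xi^\circ\|_q^2$ and $|X^\alpha(\xi)-X^\alpha(\zeta)|\le C_RW_2(\xi,\zeta)$.
\end{lem}
\begin{proof}
Let $r=1+2\|\xi\|_1$ and $\omega_r=\min_{|x|\le r}\omega(x)$. Markov's inequality gives $\EE\omega(\xi)\ge\omega_r/2$. The first claim is clear for bounded $\TE$. Otherwise (2) provides a constant $K$ with $\omega(x)\le\omega_r$ for $|x|\ge Kr$, so that $|X^\alpha(\xi)|\le Kr+2\|\xi\|_1$.

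Now couple $\xi$ and $\zeta$ optimally and put $\eta_\xi=\omega(\xi)/\EE\omega(\xi)-1$. Then
\[
b(\xi)-b(\zeta)=\EE[\xi^\circ(\eta_\xi-\eta_\zeta)]+\EE[(\xi^\circ-\zeta^\circ)\eta_\zeta].
\]
The function $\omega$ is bounded and $\frac1q+\frac\ell q=\frac12$. So (1) and H\"older's inequality give $\|\eta_\xi-\eta_\zeta\|_{q/(q-1)}\le C_R\|\xi-\zeta\|_2$ and $\|\eta_\zeta\|_2\le C_R\|\omega(\zeta)-\omega(\EE\zeta)\|_2\le C_R\|\zeta^\circ\|_q$. This proves the second claim. For the bound on $b(\xi)$, take $\zeta=\EE\xi$.
\end{proof}

We use the customary shift of the position by the momentum (see for instance \cite{CT}). Set
\[
\eps=\frac m\gamma\le\frac13,\quad P=\eps V^m,\quad U=X^m+P,\quad Y^m=X^m-c^m,\quad Y=X-c,\quad S_t=\lambda t\mathbf 1+\sigma B_t,
\]
where $\mathbf 1=(1,\dots,1)$. Since $1/\gamma=1+\eps$, the equations become
\begin{equation}\label{UP}
dU=-(1+\eps)D(U-P-c^m)\,dS,\qquad dP=-\eps^{-1}P\,dt+dU,\qquad dX=-D(Y)\,dS .
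\end{equation}
In particular,
\begin{equation}\label{P}
P_t=e^{-t/\eps}\eps V_0-(1+\eps)\int_0^te^{-(t-s)/\eps}D(Y^m_s)\,dS_s.
\end{equation}

\begin{thm}[Well-posedness]\label{wp}
Under Assumption \ref{A1}, equations \eqref{PSO} and \eqref{CBO} have unique global strong solutions that are continuous in $L^q$. For $t\le T$,
\[
\|X^m_t\|_q+\|X_t\|_q+|c^m_t|+|c_t|+[c^m]_{[0,T]}+[c]_{[0,T]}\le C,\qquad\|P_t\|_q\le C\sqrt\eps .
\]
\end{thm}
\begin{proof}
Replace $c^m$ by a given continuous path $a$, and let $X^a$ be the position in the resulting linear system. Apply the Burkholder--Davis--Gundy (BDG) inequality to \eqref{UP} and \eqref{P} at fixed $t$, and then Gronwall's inequality. This gives
\[
\|X^a_t\|_q^2\le C+C\int_0^t|a_s|^2ds,\qquad \|X^a_t-X^{a'}_t\|_2^2\le C\int_0^t|a_s-a'_s|^2ds .
\]
By Lemma \ref{stab}, for large $K$ the map $a\mapsto(X^\alpha(X^a_t))_{t\le T}$ preserves the set $\{a:|a_t|^2\le Ke^{Kt}\}$, all its fixed points lie in this set, and one of its iterates is a contraction there. This yields existence, uniqueness and the moment bounds, and \eqref{P} yields the bound on $P$. Finally,
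\begin{equation}\label{holder}
|c^m_t-c^m_s|\le C\|X^m_t-X^m_s\|_2\le C\min\Big\{\frac1\eps\int_s^t\|P_r\|_2\,dr,\ \|U_t-U_s\|_2+\|P_t\|_2+\|P_s\|_2\Big\}.
\end{equation}
The first entry for $t-s\le\eps$, and the second otherwise, give the bound $C\sqrt{t-s}$. The same proof with $P=0$ applies to \eqref{CBO}.
\end{proof}

The main part of the pathwise error will be a stochastic convolution. Define
\[
\Theta[h]_t=\int_0^te^{-(t-s)/\eps}D(h_s)\,dB_s,\qquad\Lambda_\eps=\sqrt{\eps\log(1/\eps)} .
\]
Inequalities like the first one below are known \cite{FN,CvW}. We include a short proof.

\begin{lem}\label{max}
If $h$ is adapted and c\`adl\`ag with $h^\star\in L^2$, then $\|\Theta[h]^\star\|_2\le C\Lambda_\eps\|h^\star\|_2$, where $C=C(d,T)$. If $h$ is also continuous, then $\Theta[h]^\star/\Lambda_\eps\to\sup_{t\le T}|h_t|_{\max}$ in $L^2$ as $\eps\to0$.
\end{lem}
\begin{proof}
For the inequality we may take $d=1$. Cover $[0,T]$ by $N\le1+T/\eps$ intervals $I_j=[j\eps,(j+1)\eps]\cap[0,T]$. Integration by parts on each of them gives $\Theta[h]^\star\le C\max_j\sup_{t\in I_j}|\int_{j\eps}^th\,dB|$.

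For $i\in\mathbb Z$ let $T_i=\inf\{t:|h_t|>2^i\}$, $\pi_i=\PP(T_i<T)$ and $\theta_i=\Theta[h1_{[T_i,T_{i+1})}]^\star$. Then $\Theta[h]^\star\le\sum_i\theta_i$, and $\theta_i=0$ outside $\{T_i<T\}$. The exponential martingale inequality, applied conditionally on this event, gives $\PP(\theta_i>C2^ix\sqrt\eps)\le\pi_i\min\{1,2Ne^{-x^2/2}\}$. Hence $\|\theta_i\|_4\le C2^i\Lambda_\eps\pi_i^{1/4}$, and for $i\le j$,
\[
\EE[\theta_i\theta_j]\le\|\theta_i\|_4\|\theta_j\|_4\,\pi_j^{1/2}\le C\Lambda_\eps^2\,2^{-(j-i)/2}(4^i\pi_i)^{1/4}(4^j\pi_j)^{3/4}.
\]
The sum over $i\le j$ is at most $C\Lambda_\eps^2\sum_i4^i\pi_i\le C\Lambda_\eps^2\|h^\star\|_2^2$.

By this inequality, it suffices to prove the limit when $h$ is constant on the intervals $[t_j,t_{j+1})$ of a fixed finite partition. On such an interval,
\[
\Theta[h]_t=e^{-(t-t_j)/\eps}\Theta[h]_{t_j}+D(h_{t_j})\mathcal O_t,\qquad\mathcal O_t=\int_{t_j}^te^{-(t-s)/\eps}dB_s,
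\]
and $\|\Theta[h]_{t_j}\|_2\le C\sqrt\eps\|h^\star\|_2$. The maximum over $[0,R]$ of a centered stationary Ornstein--Uhlenbeck process of unit variance is almost surely asymptotic to $\sqrt{2\log R}$ \cite{Pi}. By scaling, $\sup|u\cdot\mathcal O|/\Lambda_\eps\to1$ in probability for each unit vector $u$, the supremum being over $[t_j,t_{j+1}]$. Using finite nets of the sphere, the same holds for $\sup|\mathcal O|/\Lambda_\eps$. These ratios are bounded in $L^4$ by the tail estimate above, and they are independent of $h_{t_j}$. We conclude from $\max_i|y_i||\mathcal O_i|\le|D(y)\mathcal O|\le|y|_{\max}|\mathcal O|$.
\end{proof}

\begin{thm}[Sharp pathwise rate]\label{path}
Under Assumption \ref{A1}, we have $\sup_{t\le T}\EE|X^m_t-X_t|^2\le Cm$, and as $m\to0$,
\begin{equation}\label{exact}
\frac{\sup_{t\le T}|X^m_t-X_t|}{\sqrt{m\log(1/m)}}\longrightarrow\Upsilon:=\sigma\sup_{t\le T}|X_t-c_t|_{\max}\qquad\text{in }L^2 .
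\end{equation}
Moreover, any couplings $(\widehat X^m,\widehat X)$ of the laws of the two processes satisfy
\[
\liminf_{m\to0}\frac{\|(\widehat X^m-\widehat X)^\star\|_2}{\sqrt{m\log(1/m)}}\ge\frac18\|\Upsilon\|_2 .
\]
\end{thm}
\begin{rmk}
The limit \eqref{exact} implies \eqref{new1}, and $\|\Upsilon\|_2>0$ unless $X_0$ is deterministic. So the first rate in \eqref{old} is not sharp, and no coupling removes the logarithm. A pathwise bound without logarithm is stated for a related scalar model in the arXiv version of \cite{SLD}. That paper applies the BDG inequality to the supremum of a stochastic convolution, which is not a martingale. By \eqref{exact}, no such bound holds for \eqref{PSO}.
\end{rmk}
\begin{proof}
\step{Step 1: The shifted error.} The process $Q=U-X$ satisfies $Q_0=\eps V_0$ and
\[
dQ=-D(Q-P-c^m+c+\eps Y^m)\,dS .
\]
Lemma \ref{stab} gives $|c^m_t-c_t|\le C\|Q_t-P_t\|_2$. Theorem \ref{wp} and the inequalities of BDG and Gronwall then yield
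\begin{equation}\label{Q}
\|Q^\star\|_q\le C\sqrt\eps .
\end{equation}
As $\Delta:=X^m-X=Q-P$, the first claim follows.

\step{Step 2: The leading term.} We have $d\Delta=\eps^{-1}(Q-\Delta)\,dt+D(Y)\,dS$ and $\Delta_0=0$. Variation of constants gives
\begin{equation}\label{lead}
(\Delta-\sigma\Theta[Y])^\star\le Q^\star+\lambda\eps Y^\star .
\end{equation}
Since $Y^\star\in L^2$ and $\eps/m\to1$, \eqref{exact} follows from \eqref{Q} and Lemma \ref{max}.

\step{Step 3: Other couplings.} By integration by parts, $\Psi(x)=\sup_{t\le T}|\int_0^te^{-4(t-s)/\eps}dx_s|$ is $2$-Lipschitz for the uniform norm. Lemma \ref{max} with $\eps/4$ gives $\|\Psi(X)\|_2/\Lambda_\eps\to\frac12\|\Upsilon\|_2$. On the other hand $dX^m=\eps^{-1}P\,dt$, so $\Psi(X^m)\le\frac14P^\star\le\frac14(\Delta^\star+Q^\star)$. Thus $\limsup\|\Psi(X^m)\|_2/\Lambda_\eps\le\frac14\|\Upsilon\|_2$. Both norms depend only on the laws, and the last claim follows.
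\end{proof}

\section{Zero-inertia limit in Wasserstein distance}
To go below the order $\sqrt m$ we must exploit cancellations. We shall compare PSO with a delayed CBO, run with the clock
\[
\tau(t)=\int_0^tk_s^2\,ds,\qquad k_s=1-e^{-s/\eps}.
\]
Note that $\eps k_t\le t-\tau(t)\le\min\{t,3\eps/2\}$. The argument has two parts:
\begin{itemize}
\item We freeze the consensus path and prove a scalar estimate that is uniform over all H\"older paths, however degenerate the noise is.
\item We restore the interaction by Gronwall's inequality.
\end{itemize}

We recall the tools needed for the first part; see \cite[Sections 1.3, 1.5, 2.1, 2.2]{Nu}. For a scalar Brownian motion $B$, let $\DD$ be the Malliavin derivative and $\delta$ its adjoint, which extends the It\^o integral. Let $\|\cdot\|_{j,p}$ be the norm of the Sobolev space $\mathbb D^{j,p}$. The inner product and norm of $\mathfrak H=L^2(\RR_+)$ are $\langle\cdot,\cdot\rangle$ and $|\cdot|_{\mathfrak H}$. In this section,
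\[
\xi=O(a)\quad\text{means}\quad\|\xi\|_{j,p}\le C(j,p,\lambda,\sigma,T)\,a\quad\text{for all }j\ge0,\ p\ge2 .
\]
\begin{itemize}
\item[(F1)] We have $O(a)O(a')=O(aa')$, and $\DD$ and $\delta$ map $O(a)$ to $O(a)$. If $u_s=O(a_s)$, then $u=O(|a|_{\mathfrak H})$ as an $\mathfrak H$-valued variable. For adapted $u$, $\|\int u\,dB\|_{j,p}^2\le C\int\|u_s\|_{j,p}^2ds$. Also $\xi\delta(u)=\delta(\xi u)+\langle\DD\xi,u\rangle$. Solutions of linear SDEs with deterministic data and bounded deterministic coefficients have all norms $\|\cdot\|_{j,p}$ locally bounded in time.
\item[(F2)] Suppose that $\DD^2F=O(n)$, that $\||\DD F|_{\mathfrak H}^{-1}\|_p\le C_p/n$ for all $p$, and that $J=O(a)$. Then $J'=\delta(J\,\DD F/|\DD F|_{\mathfrak H}^2)$ satisfies $\|J'\|_2\le Ca/n$ and $\EE[\phi''(F)J]=\EE[\phi'(F)J']$ for all $\phi\in C_c^\infty(\RR)$.
\item[(F3)] If $\theta\mapsto F_\theta$ is continuous in $L^2$ and $\frac d{d\theta}\EE\phi(F_\theta)=\EE[\phi'(F_\theta)J_\theta]$ for all $\phi\in C_c^\infty(\RR)$, then $W_2(F_a,F_{a'})\le\int_a^{a'}\|J_\theta\|_2\,d\theta$. This is \cite[Theorem 8.3.1]{AGS} for the velocity field $\EE[J_\theta\,|\,F_\theta]$.
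\end{itemize}

\begin{lem}\label{scalar}
Let $d=1$ and $0<t\le T$. Let $g,\chi$ be deterministic continuous functions on $[0,t]$ with $\sup|g|+[g]_{[0,t]}\le H$ and $k\le\chi\le1$. Put $d\widehat S=\lambda\chi^2ds+\sigma\chi\,dB$. Let $U,P,Z$ start from $0$ and solve
\[
dU=-(1+\eps)y\,dS,\qquad dP=-\eps^{-1}P\,ds+dU,\qquad dZ=-z\,d\widehat S,
\]
where $y=U-P+g$ and $z=Z+g$. Then, with $C=C(\lambda,\sigma,T)$:
\begin{itemize}
\item[(a)] $W_2(U_t,Z_t)+W_2(U_t-P_t,Z_t)\le CH\eps/\sqrt t$;
\item[(b)] if $\chi=k$, then $W_2(U_t-P_t,Z_t)\le CH\eps$;
\item[(c)] if $\chi=1$, then $W_2(Z_s,Z_t)\le CH(\sqrt t-\sqrt s)$ for $s\le t$.
\end{itemize}
\end{lem}
\begin{proof}
By linearity take $H=1$. Functions on $[0,t]$ are extended by zero. Let $M=\sup|g|\le1$ and $n=|g|_{\mathfrak H}\le\sqrt tM$. We may assume $n>0$, since otherwise all the processes vanish. Near a maximum point of $|g|$ we have $|g|\ge M/2$ on an interval of length $\min\{M^2/4,t\}$. Therefore
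\begin{equation}\label{interp}
M\min\{M,\sqrt t\}\le4n,\qquad\text{and hence}\qquad\sqrt t\,M^2\le Cn .
\end{equation}
Fix $\iota\in\{0,1\}$, with $\iota=1$ in case (b). Set
\[
F=Z_t,\qquad R=U_t-\iota P_t-Z_t,\qquad E_s=e^{-(t-s)/\eps},\qquad f=-\sigma\chi g,\qquad h=\sigma(\iota E-1+\chi)g .
\]
Then $f+h=-\sigma(1-\iota E)g$ and $|h|_{\mathfrak H}\le C\sqrt\eps M$. Let $\vartheta=t^{-1/2}$ in case (a) and $\vartheta=1$ in case (b). In both cases we must show that $W_2(F,F+R)\le C\eps\vartheta$.

\step{Step 1: Basic estimates.} By (F1), the analogue of \eqref{P}, and Gronwall's inequality in each norm $\|\cdot\|_{j,p}$, we have $U_s,P_s,Z_s=O(n)$. So $y_s,z_s=g_s+O(n)=O(a_s)$, where $a_s=|g_s|+n\le CM$ and $|a|_{\mathfrak H}\le Cn$. Substituting this back into the equations gives
\begin{gather}
P_s=O(\bar a_s),\qquad\bar a_s^2:=\int_0^se^{-(s-r)/\eps}a_r^2\,dr,\qquad|\bar a|_{\mathfrak H}\le C\sqrt\eps\,n,\label{Pbar}\\
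F=\delta(f)+O(\sqrt t\,n),\qquad F+R=\delta(f+h)+O(\sqrt t\,n+\eps n).\label{chaos}
\end{gather}
The variances of these two Wiener integrals differ by $v=|f+h|_{\mathfrak H}^2-|f|_{\mathfrak H}^2$, and
\begin{equation}\label{v}
|v|\le C\eps\vartheta n .
\end{equation}
Indeed, $|v|\le C\eps M^2$ always, which gives case (a) by \eqref{interp}. In case (b) we have $v=\sigma^2\int_0^t(k_{t-s}^2-k_s^2)(g_s^2-g_0^2)\,ds$. Here $\int_0^t|k_{t-s}^2-k_s^2|\,ds\le3\eps$ and $|g_s^2-g_0^2|\le2M\min\{2M,\sqrt t\}\le16n$.

Next let $\psi$ be continuous and adapted, with $\psi_s=O(1)$ and $\psi_s-\psi_r=O(|s-r|^{1/2})$. We claim that
\begin{equation}\label{osc}
\int_0^t\chi_s^2\psi_sP_s\,ds=O(\eps n).
\end{equation}
Since $\int_0^t(1-\chi^2)\,ds\le2\eps$ and $P_s=O(n)$, the factor $\chi^2$ may be dropped. Let $\bar\psi$ solve $\eps\bar\psi'=\psi-\bar\psi$ with $\bar\psi_0=\psi_0$. Then $\psi_s-\bar\psi_s=O(\sqrt\eps)$, and the product rule for $\eps\bar\psi P$ gives
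\[
\int_0^t\psi P\,ds=2\int_0^t(\psi-\bar\psi)P\,ds+\eps\int_0^t\bar\psi\,dU-\eps\bar\psi_tP_t .
\]
Each term is $O(\eps n)$, the first by \eqref{Pbar}. This proves \eqref{osc}.

\step{Step 2: The error as a divergence.} Let $dG=-G\,d\widehat S$ with $G_0=1$, and put $\Gamma_s=G_t/G_s$. Both $G$ and $G^{-1}$ solve linear equations, so they are $O(1)$ with increments $O(|s-r|^{1/2})$. In particular $\Gamma_s=1+O(\sqrt t)$. Moreover $\DD_sG_t=-\sigma\chi_sG_t$, and
\begin{equation}\label{DF}
\DD_sF=-\sigma\chi_s\Gamma_sz_s,\qquad\text{which is both }O(a_s)\text{ and }f_s+O(\sqrt tM).
\end{equation}
The difference $Q=U-Z$ solves $dQ=-Q\,d\widehat S+\beta\,ds+w\,dB$, where
\[
\beta=\lambda\big(\chi^2P-(1+\eps-\chi^2)y\big),\qquad w=\sigma\big(\chi P-(1+\eps-\chi)y\big).
\]
Variation of constants and (F1) give
\[
Q_t=G_t\int_0^tG^{-1}\big((\beta+\sigma\chi w)\,ds+w\,dB\big)=\int_0^t\Gamma\beta\,ds+\delta(\Gamma w).
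\]
Since $-P_t=(1+\eps)\int_0^tEy\,dS$, we obtain $R=A+\delta(u)$ with
\[
A=\int_0^t\big(\Gamma\beta+\iota(1+\eps)\lambda Ey\big)ds,\qquad u=\Gamma w+\iota(1+\eps)\sigma Ey .
\]
By \eqref{osc} with $\psi=G^{-1}$, we have $A=O(\eps n+M\min\{t,\eps\})$. In particular $\|A\|_2\le C\eps$. Both $y_s$ and $\Gamma_sy_s$ equal $g_s+O(\sqrt tM)$, so
\[
u=h+\sigma\chi\Gamma P+u',\qquad u'_s=O\big(\sqrt tM(E_s+e^{-s/\eps})+\eps a_s\big).
\]
Together with \eqref{Pbar}, this gives
\begin{equation}\label{uR}
u=h+O(\sqrt{\eps t}\,M),\qquad R=\delta(h)+O(\sqrt{\eps t}\,M)=O(\sqrt\eps M),\qquad\DD R=h+O(\sqrt{\eps t}\,M).
\end{equation}
We now pair the three parts of $u$ with \eqref{DF}:
\begin{align*}
\langle h,\DD F\rangle&=\langle h,f\rangle+O(\eps\sqrt tM^2),\\
\langle u',\DD F\rangle&=O(\eps\sqrt tM^2+\eps n^2),\\
\langle\sigma\chi\Gamma P,\DD F\rangle&=-\sigma^2G_t^2\int_0^t\chi^2G^{-2}zP\,ds=O(\eps n).
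\end{align*}
The last line is \eqref{osc} with $\psi=G^{-2}z$. Using \eqref{interp} and \eqref{uR}, we arrive at
\begin{equation}\label{pair}
\langle u,\DD F\rangle=\langle h,f\rangle+O(\eps n),\qquad\langle u,\DD R\rangle=|h|_{\mathfrak H}^2+O(\eps n).
\end{equation}

\step{Step 3: Small noise or short time.} Let $\eta=\sqrt\eps M/n$, and suppose that $\eta>\frac12$. By \eqref{interp}, either $M\le8\sqrt\eps$ or $t\le64\eps$. If $M\le8\sqrt\eps$, then $\|R\|_2\le C\eps$ by \eqref{uR}.

If $t\le64\eps$, then $\|R\|_2\le C\sqrt\eps\le C\eps/\sqrt t$, which gives (a). For (b), the remainders in \eqref{chaos} are $O(\eps)$. Replacing $g$ by the constant $g_0$ changes $\delta(f)$ and $\delta(f+h)$ by at most $\sigma t$ in $L^2$, and makes their laws equal. This gives (b).

In Steps 4 and 5 we may therefore assume $\eta\le\frac12$. Then $\eps\le t$, $|\chi g|_{\mathfrak H}\ge n-\sqrt\eps M\ge n/2$, and likewise $|f+\theta h|_{\mathfrak H}\ge\sigma n/2$ for $\theta\in[0,1]$.

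\step{Step 4: Nondegeneracy.} The following argument is in the spirit of Norris' lemma. From $g=z+\int_0^\cdot z\,d\widehat S$ we get
\[
\frac n2\le|\chi g|_{\mathfrak H}\le(1+\lambda T)|\chi z|_{\mathfrak H}+\sigma\sqrt T\sup_{s\le t}\Big|\int_0^s\chi z\,dB\Big| .
\]
Let $0<x\le1/(4+4\lambda T)$. On the event $\{|\chi z|_{\mathfrak H}\le xn\}$, the martingale on the right reaches $n/(4\sigma\sqrt T)$ in absolute value, while its quadratic variation is at most $x^2n^2$. So this event has probability at most $2e^{-1/(Cx^2)}$. Since $\sup_s\Gamma_s^{-1}$ has bounded moments of all orders, \eqref{DF} gives
\begin{equation}\label{nondeg}
\big\||\DD F|_{\mathfrak H}^{-1}\big\|_p\le C_p/n\qquad\text{for all }p .
\end{equation}
For $\theta\in[0,1]$ define
\[
F_\theta=F+\theta R+s_\theta(B_{t+1}-B_t),\qquad s_\theta=\big(\theta(1-\theta)|h|_{\mathfrak H}^2+\eps^2\big)^{1/2}.
\]
Then $\DD^2F_\theta=O(n)$ and $|\DD F_\theta|_{\mathfrak H}^2=|\DD F+\theta\DD R|_{\mathfrak H}^2+s_\theta^2$. Consider the event
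\[
\mathcal B=\Big\{|\DD F+\theta\DD R|_{\mathfrak H}<\min\big\{\tfrac12|\DD F|_{\mathfrak H},\tfrac14\sigma n\big\}\Big\}.
\]
On $\mathcal B$ we have $|\DD R|_{\mathfrak H}\ge\frac12|\DD F|_{\mathfrak H}$, so $\PP(\mathcal B)\le C_p\eta^p$ by \eqref{uR} and \eqref{nondeg}. On $\mathcal B$ we also have $|\DD F+\theta\DD R-f-\theta h|_{\mathfrak H}\ge\sigma n/4$, so $\PP(\mathcal B)\le C_pt^{p/2}$ by \eqref{chaos}. By \eqref{interp},
\[
\min\{\eta,\sqrt t\}^3\le\eta^2\sqrt t\le C\eps/n .
\]
Hence $\PP(\mathcal B)\le C_p(\eps/n)^p$ for every $p$. We use $s_\theta\ge\eps$ on $\mathcal B$ and \eqref{nondeg} on its complement. It follows that \eqref{nondeg} holds for $F_\theta$, uniformly in $\theta$.

\step{Step 5: Interpolation.} Note that $s_\theta s_\theta'=(\frac12-\theta)|h|_{\mathfrak H}^2$. For $\phi\in C_c^\infty(\RR)$, the duality between $\DD$ and $\delta$ gives
\[
\frac d{d\theta}\EE\phi(F_\theta)=\EE[\phi'(F_\theta)A]+\EE[\phi''(F_\theta)J_\theta],\qquad J_\theta=\langle u,\DD F+\theta\DD R\rangle+\big(\tfrac12-\theta\big)|h|_{\mathfrak H}^2 .
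\]
By \eqref{pair} and \eqref{v}, $J_\theta=v/2+O(\eps n)=O(\eps\vartheta n)$. Now (F2) and (F3) yield $W_2(F_0,F_1)\le C\eps\vartheta$. Since $\|F_0-F\|_2=\|F_1-F-R\|_2=\eps$, (a) and (b) are proved.

\step{Step 6: Proof of (c).} For $\chi=1$ the proof of \eqref{nondeg} needs no condition on $\eta$. It\^o's formula gives
\[
\frac d{dt}\EE\phi(Z_t)=\EE\Big[-\lambda z_t\phi'(Z_t)+\frac{\sigma^2}2z_t^2\phi''(Z_t)\Big].
\]
By (F2) and \eqref{interp}, this equals $\EE[\phi'(Z_t)J]$ with $\|J\|_2\le C(M+M^2/n)\le C/\sqrt t$. The same holds at each earlier time, with $J=0$ as long as $g$ has vanished identically. We conclude by (F3).
\end{proof}

\begin{thm}[Sharp Wasserstein rate]\label{law}
Under Assumption \ref{A1}, for $t\le T$,
\[
W_2(\rho^m_t,\rho_{\tau(t)})\le Cm,\qquad W_2(\rho^m_t,\rho_t)+|c^m_t-c_t|\le Cm\Big(1+\frac1{\sqrt{t+m}}\Big).
\]
\end{thm}
\begin{proof}
We return to the processes of \eqref{UP}.

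\step{Step 1: Frozen consensus path.} For $s\ge0$, let $Z^s$ solve
\begin{equation}\label{Zs}
dZ^s_t=-D(Z^s_t-c^m_t)\,(\lambda k_t^2\mathbf 1\,dt+\sigma k_t\,dB_t),\quad t\ge s,\qquad Z^s_s=U_s .
\end{equation}
Let $(U',P')$ solve the first two equations of \eqref{UP}, with the same path $c^m$, starting from $(U_s,0)$ at time $s$. Apply Gronwall's inequality to $\|U_t-U'_t\|_2^2+\|P_t-P'_t-e^{-(t-s)/\eps}P_s\|_2^2$. For $t-s\le T$ this gives
\[
\|U_t-U'_t\|_2+\|P_t-P'_t\|_2\le C\big(\sqrt\eps+e^{-(t-s)/\eps}\big)\|P_s\|_2 .
\]
Given $U_s=x$, the $d$ coordinates of $(U'-x,P',Z^s-x)$ are independent. The $i$-th one solves the system of Lemma \ref{scalar} with $g_r=(x-c^m_{s+r})_i$ and $\chi_r=k_{s+r}$. Recall that $W_2^2$ is subadditive for products and convex for mixtures. Part (b) of the lemma, Theorem \ref{wp} and $P_0=\eps V_0$ therefore give
\begin{equation}\label{cons}
W_2(X^m_t,Z^0_t)\le C\eps,\qquad t\le T .
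\end{equation}
For use in Section 4, part (a) gives, for $1\le t-s\le2$ and with $C$ independent of $s$,
\begin{equation}\label{local}
W_2(U_t,Z^s_t)+W_2(X^m_t,Z^s_t)\le C\eps\big(\|U_s-c^m_s\|_2+[c^m]_{[s,t]}\big)+C\sqrt\eps\,\|P_s\|_2 .
\end{equation}

\step{Step 2: Restoring the interaction.} Put $\tilde c=c^m\circ\tau^{-1}$, and let
\begin{equation}\label{Zt}
d\tilde Z=-D(\tilde Z-\tilde c)\,dS,\qquad\tilde Z_0=U_0 .
\end{equation}
By a deterministic time change, $\tilde Z_{\tau(t)}$ has the law of $Z^0_t$. Lemma \ref{stab} and \eqref{cons} give $|\tilde c_s-c_s|\le C\eps+C\|\tilde Z_s-X_s\|_2$ for $s\le\tau(T)$. Gronwall's inequality then yields $\|\tilde Z_s-X_s\|_2\le C\eps$. Together with \eqref{cons}, this is the first claim.

\step{Step 3: Removing the lag.} Lemma \ref{scalar}(c), applied to $X$ conditionally on $X_0$, gives
\[
W_2(\rho_{\tau(t)},\rho_t)\le C\big(\sqrt t-\sqrt{\tau(t)}\big)\le C\min\{\sqrt t,\eps/\sqrt t\}\le Cm/\sqrt{t+m}.
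\]
The bound on $|c^m_t-c_t|$ follows from Lemma \ref{stab}.
\end{proof}

\section{Generalization to the infinite time horizon}
The output of CBO is the limit of its consensus point. We assume that this limit exists, and we assume nothing about the long-time behavior of PSO.

\begin{assum}\label{A2}
We have $2\lambda>(1+2\ell)\sigma^2$, and $c_t$ converges to some $x_\infty\in\RR^d$ as $t\to\infty$.
\end{assum}
Sufficient conditions for convergence are given in \cite{CJLZ}. Step 1 of the proof of Theorem \ref{global} also shows that, for any $\alpha$, it holds once $X_0$ is close enough in $L^q$ to a given point.

In this section $C$ and $\kappa>0$ do not depend on time or on $m$, and $\kappa$ may decrease between occurrences. We need two linear estimates.

\begin{lem}\label{linear}
Let $2\lambda>(q-1)\sigma^2$, let $a,a'$ be deterministic continuous paths, and let
\[
dU=-(1+\eps)\big[\lambda(U-P-a)\,dt+\sigma D(U-P-a')\,dB\big],\qquad dP=-\eps^{-1}P\,dt+dU .
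\]
For small $\eps$ and $s\le t$, the quantity $\mathcal N_t=\|U_t\|_q^2+\|P_t\|_q^2$ satisfies
\[
\mathcal N_t\le Ce^{-\kappa(t-s)}\mathcal N_s+C\int_s^te^{-\kappa(t-r)}\big(|a_r|^2+|a'_r|^2\big)dr .
\]
The same holds for the first equation alone with $\eps=0$ and $P=0$.
\end{lem}
\begin{proof}
It suffices to treat one coordinate. If $d\xi=\mu\,dt+\Sigma\,dB$, then It\^o's formula and H\"older's inequality give
\[
\frac d{dt}\|\xi\|_q^2\le2\|\xi\|_q^{2-q}\,\EE[|\xi|^{q-2}\xi\mu]+(q-1)\|\Sigma\|_q^2 .
\]
(To handle zeros of the norm, add a positive constant to $\EE|\xi|^q$ and let it tend to zero.) Put $4\kappa=2\lambda-(q-1)\sigma^2$. For small $\eps$, Young's inequality gives
\begin{align*}
\tfrac d{dt}\|U\|_q^2&\le-2\kappa\|U\|_q^2+C_1\big(\|P\|_q^2+a^2+a'^2\big),\\
\tfrac d{dt}\|P\|_q^2&\le-2\eps^{-1}\|P\|_q^2+C_1\big(\|U\|_q^2+\|P\|_q^2+a^2+a'^2\big).
\end{align*}
Add $\kappa/C_1$ times the second inequality to the first, take $\eps$ small, and integrate.
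\end{proof}

\begin{lem}\label{pert}
Let $2\lambda>\sigma^2$ and $dQ=-D(Q^\circ-w)\,dS$, with $w$ adapted. Suppose that $\|Q_0\|_2\le C\varsigma$ and $\|w_t\|_2\le Ce^{-\kappa t}(\varsigma+\|Q_t\|_2)$. Then, with constants independent of $\varsigma$,
\[
\Big\|\sup_{t\ge0}|Q_t|\Big\|_2\le C\varsigma,\qquad\|Q^\circ_t\|_2\le C\varsigma e^{-\kappa t}.
\]
\end{lem}
\begin{proof}
We have $\frac d{dt}\EE Q=\lambda\EE w$ and
\begin{equation}\label{var}
\tfrac d{dt}\|Q^\circ\|_2^2\le-\big(\lambda-\tfrac{\sigma^2}2\big)\|Q^\circ\|_2^2+C\|w\|_2^2 .
\end{equation}
Hence $\frac d{dt}\|Q\|_2^2\le Ce^{-\kappa t}(\varsigma^2+\|Q\|_2^2)$, and so $\|Q_t\|_2\le C\varsigma$. It follows that $\|w_t\|_2\le C\varsigma e^{-\kappa t}$, and \eqref{var} gives the decay of $Q^\circ$. Doob's and Minkowski's inequalities then bound the supremum.
\end{proof}

\begin{thm}[Uniform-in-time zero-inertia limit]\label{global}
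Let Assumptions \ref{A1} and \ref{A2} hold. There is $m_0>0$ such that, for $m\le m_0$, Theorems \ref{path} and \ref{law} hold with $[0,T]$ replaced by $[0,\infty)$. Moreover, $X^m_t$ converges in $L^q$ to a deterministic point $x^m_\infty$, and
\[
|x^m_\infty-x_\infty|\le Cm,\qquad\EE|X^m_t-X_t|^2\le C\big(me^{-\kappa t}+m^2\big)\quad\text{for all }t\ge0 .
\]
\end{thm}
\begin{proof}
\step{Step 1: PSO reaches consensus, uniformly in $m$.} Lemma \ref{linear}, applied to $X-x_\infty$ with $a=a'=c-x_\infty$, gives $\|X_t-x_\infty\|_q\to0$. Let $\varsigma\in(0,1)$. By \eqref{Q} and Theorem \ref{wp}, we can choose $T_0$ and then $m_0$ so that $\|U_{T_0}-x_\infty\|_q+\|P_{T_0}\|_q\le\varsigma$ for $m\le m_0$.

Write $b_t=b(X^m_t)$. The pair $(U^\circ,P^\circ)$ solves the system of Lemma \ref{linear} with $a=0$ and $a'=b$. Let $\mathcal N$ be the corresponding quantity. The means satisfy
\begin{equation}\label{means}
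\tfrac d{dt}\EE U=(1+\eps)\lambda b,\qquad\tfrac d{dt}\EE P=-\eps^{-1}\EE P+(1+\eps)\lambda b .
\end{equation}
Let $T_1$ be the first time after $T_0$ at which $\|X^m_t-x_\infty\|_q=\sqrt\varsigma$. On $[T_0,T_1)$, Lemma \ref{stab} gives $|b|\le C\mathcal N$ and $|b|^2\le C\varsigma\mathcal N$, with $C$ independent of $\varsigma$ and $T_0$. For small $\varsigma$, Lemma \ref{linear} and Gronwall's inequality then give $\mathcal N_t\le C\varsigma^2e^{-\kappa(t-T_0)}$ on this interval. By \eqref{means}, $\|X^m_t-x_\infty\|_q\le C\varsigma$ there. Fixing $\varsigma$ so that also $C\varsigma<\sqrt\varsigma$, we get $T_1=\infty$.

Thus $\mathcal N$ and $b$ decay exponentially, and by \eqref{means} the means converge exponentially. The same argument applies to $X$. Hence
\begin{equation}\label{decay}
\|X^m_t-x^m_\infty\|_q+|c^m_t-x^m_\infty|+\|X_t-x_\infty\|_q+|c_t-x_\infty|\le Ce^{-\kappa t},\qquad|x^m_\infty|\le C .
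\end{equation}
Inserting this into \eqref{P} and \eqref{holder} gives
\begin{equation}\label{decay2}
\|P_t\|_2\le C\sqrt\eps\,e^{-\kappa t},\qquad[c^m]_{[t,t+2]}+[c]_{[t,t+2]}\le Ce^{-\kappa t}.
\end{equation}

\step{Step 2: The pathwise rate.} The process $Q=U-X$ solves the equation of Lemma \ref{pert} with
\[
w=P^\circ+b(X^m)-b(X)-\eps Y^m .
\]
By Lemma \ref{stab}, \eqref{decay} and \eqref{decay2}, its hypotheses hold with $\varsigma=\sqrt\eps$. Therefore
\begin{equation}\label{Qglobal}
\Big\|\sup_{t\ge0}|Q_t|\Big\|_2\le C\sqrt\eps,\qquad\|X^m_t-X_t\|_2\le C\sqrt\eps,\qquad\|(X^m_t-X_t)^\circ\|_2\le C\sqrt\eps\,e^{-\kappa t}.
\end{equation}
By \eqref{decay} and Doob's inequality, $\|\sup_{[j,j+1]}|Y|\|_2\le Ce^{-\kappa j}$. The process $|\Theta[Y1_{[j,j+1)}]|$ vanishes before $j$ and is nonincreasing after $j+1$. Lemma \ref{max} on unit intervals thus gives
\[
\Big\|\sup_{t\ge0}|\Theta[Y1_{[J,\infty)}]_t|\Big\|_2\le C\Lambda_\eps\sum_{j\ge J}e^{-\kappa j}.
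\]
Let $\eps\to0$ and then $J\to\infty$. This shows that the limit in Lemma \ref{max} holds for $h=Y$ on $[0,\infty)$. Now \eqref{lead} gives \eqref{exact} on $[0,\infty)$. The lower bound for couplings follows by letting $T\to\infty$ in Theorem \ref{path}.

\step{Step 3: The Wasserstein rate.} Between times $r$ and $t$, the $L^2$ distance of two solutions of the linear equation in \eqref{Zs} is multiplied by $e^{-(\lambda-\sigma^2/2)(\tau(t)-\tau(r))}\le Ce^{-\kappa(t-r)}$. For integers $0\le j\le t-1$, \eqref{local}, \eqref{decay} and \eqref{decay2} therefore give
\[
W_2(Z^j_t,Z^{j+1}_t)\le Ce^{-\kappa(t-j)}W_2(Z^j_{j+1},U_{j+1})\le C\eps e^{-\kappa t}.
\]
For $t\ge1$ they also give $W_2(X^m_t,Z^{\lfloor t\rfloor-1}_t)\le C\eps e^{-\kappa t}$. Sum these bounds, decrease $\kappa$, and use \eqref{cons} for $t\le1$. The result is
\begin{equation}\label{consglobal}
W_2(X^m_t,Z^0_t)\le C\eps e^{-\kappa t},\qquad t\ge0 .
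\end{equation}

Let $\tilde Z$ be as in \eqref{Zt}. Lemma \ref{linear} and \eqref{decay} give $\|\tilde Z_s-x^m_\infty\|_q\le Ce^{-\kappa s}$. So Lemma \ref{stab} and \eqref{consglobal} give $|\tilde c_s-X^\alpha(\tilde Z_s)|\le C\eps e^{-\kappa s}$. The difference $\tilde Z-X$ solves the equation of Lemma \ref{pert} with
\[
w=\tilde c-X^\alpha(\tilde Z)+b(\tilde Z)-b(X),
\]
and the hypotheses now hold with $\varsigma=\eps$. Hence $W_2(\rho^m_t,\rho_{\tau(t)})\le C\eps$ for all $t$. For $t\ge1$, Lemma \ref{scalar}(c), applied conditionally on $X_{t-1}$, gives $W_2(\rho_{\tau(t)},\rho_t)\le C\eps$. This extends Theorem \ref{law} to $[0,\infty)$.

In particular $|\EE X^m_t-\EE X_t|\le Cm$ for $t\ge1$. The last two claims follow from this, \eqref{decay} and \eqref{Qglobal}.
\end{proof}

\begin{rmk}
The constants depend on the CBO solution through $x_\infty$ and $T_0$. We do not characterize the data for which $c_t$ converges. For Lipschitz $\omega$, the next section shows that the condition $2\lambda>\sigma^2$ is exact. For $\ell>0$, the range $\sigma^2<2\lambda\le(1+2\ell)\sigma^2$ is not settled here on the infinite horizon.
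\end{rmk}

\section{Examples on the sharpness of the zero-inertia limit}
\subsection{The noise threshold}
\begin{thm}\label{threshold}
Let Assumption \ref{A1} hold, let $2\lambda\le\sigma^2$, and suppose that $X_0$ is not deterministic. Then $\sup_{t\ge0}\EE|X^m_t-X_t|^2=\infty$ for every $m\in(0,\frac14]$.
\end{thm}
\begin{proof}
Let $m\varphi''+\gamma\varphi'+\lambda\varphi=0$ with $\varphi(0)=0$ and $\varphi'(0)=1/m$. Multiplying by $\varphi'$ and by $\varphi$ and integrating gives $\int_0^\infty\varphi^2=1/(2\gamma\lambda)$. Up to functions of $t$ and the initial data, $X^m_t$ and $X_t$ equal
\begin{equation}\label{mild}
-\sigma\int_0^t\varphi(t-s)D(Y^m_s)\,dB_s\qquad\text{and}\qquad-\sigma\int_0^te^{-\lambda(t-s)}D(Y_s)\,dB_s .
\end{equation}
So $v_m(t)=\|(X^m_t)^\circ\|_2^2$ satisfies $v_m\ge\sigma^2\varphi^2*v_m$, and $v_m(0)>0$. Since $\sigma^2\int_0^\infty\varphi^2>1$, taking Laplace transforms at a small positive argument shows that $v_m$ cannot be bounded.

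Suppose that $\|X^m_t-X_t\|_2$ is bounded. Then $v(t)=\|X^\circ_t\|_2^2$ is unbounded. As $v'=(\sigma^2-2\lambda)v+\sigma^2|b(X)|^2\ge0$, it tends to infinity. Choose $s_0>0$ with $e^{-\lambda s}-\varphi(s)\ge\frac12$ on $[0,s_0]$. By \eqref{mild} and It\^o's isometry, there is a constant $K$ such that
\[
\|X^m_t-X_t\|_2^2\ge\sigma^2\int_{t-s_0}^t\big\|e^{-\lambda(t-s)}X^\circ_s-\varphi(t-s)(X^m_s)^\circ\big\|_2^2\,ds\ge\sigma^2\int_{t-s_0}^t\Big(\tfrac12\sqrt{v(s)}-K\Big)_+^2ds .
\]
The right-hand side tends to infinity, a contradiction.
\end{proof}

\subsection{The Wasserstein rate}
Take $\TE\equiv0$, so that $b=0$. By \eqref{means}, $\EE X^m_t-\EE X_t=\eps k_t\,\EE V_0$. If $\EE V_0\ne0$, the order $m$ is thus attained at every positive time. When $2\lambda>\sigma^2$ it is also attained in the limit, since $x^m_\infty-x_\infty=\eps\,\EE V_0$.

Now take $\TE\equiv0$, $d=1$, $V_0=0$, and $X_0=\pm1$ with equal probabilities. Then $c\equiv0$, and
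\[
p(t):=\EE(|X_t|-1)^2=e^{(\sigma^2-2\lambda)t}-2e^{-\lambda t}+1,\qquad p(0)=0,\quad p'(0)=\sigma^2 .
\]
The map $x\mapsto|x|-1$ is $1$-Lipschitz, so $W_2(\rho_{\tau(t)},\rho_t)\ge\sqrt{p(t)}-\sqrt{p(\tau(t))}$. Also $t-\tau(t)\ge\eps/2$ for $t\ge\eps$. By the first bound of Theorem \ref{law}, there is $t_0>0$ independent of $m$ such that
\[
W_2(\rho^m_t,\rho_t)\ge\frac{m}{C\sqrt t},\qquad\eps\le t\le t_0 .
\]
Hence the second term in \eqref{new2} cannot be removed. The choice $t=\eps$ shows that the second estimate in \eqref{old} is optimal as well.

\end{document}
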